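\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\me}{\preccurlyeq}
\newcommand{\sq}{\square}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Measurable embeddings of right-angled Artin groups]
{Measurable embeddings of right-angled Artin groups via random labellings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $k$, the right-angled Artin groups which measurably embed into a direct product of $k$ nonabelian free groups. More generally, we allow any graph product of nonabelian free groups as a target. The answer is a finite covering condition on the defining graph. It holds for all $k$-colourable graphs, but also for some graphs with pairwise distinct stars and chromatic number $2^k-1$.

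We also determine the graph products of nonabelian free groups which measurably embed into an arbitrary right-angled Artin group. Among these graph products, measurable embeddability is exactly the homomorphism order of finite graphs.

The construction of the embeddings only requires commuting nonamenable subgroups in the target. It shows, for instance, that the fundamental group of a hyperbolic $3$-manifold of finite volume measurably embeds into every product of two nonamenable groups.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Measurable embeddings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Measure equivalence was introduced by M.~Gromov as an ergodic counterpart of quasi-isometry. The corresponding notion of a subgroup appears in the work of H.~Sako \cite{Sako}, see also \cite{Monod}, \cite{DKLMT}. A countable group $G$ \textit{measurably embeds} into a countable group $H$, written $G\me H$, if the two groups have commuting, free, measure preserving actions on a standard $\sigma$-finite measure space such that both actions have measurable fundamental domains, and the one for $H$ has finite positive measure. If the fundamental domain for $G$ also has finite measure, then the groups are measure equivalent.

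Measurable embeddings are far more abundant than injective homomorphisms. By the theorem of D.~Ornstein and B.~Weiss \cite{OW} every amenable group measurably embeds into $\Z$. By the measurable solution of von Neumann's problem, due to D.~Gaboriau and R.~Lyons \cite{GL}, the free group $F_2$ measurably embeds into every nonamenable group. On the other hand, commutation imposes strong restrictions, as was shown by S.~Adams \cite{Adams} and by G.~Hjorth and A.~Kechris \cite{HK}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Right-angled Artin groups}\label{sec:raag-intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\Gamma$ be a finite simple graph with vertex set $V(\Gamma)$. The right-angled Artin group $A_\Gamma$ is generated by $V(\Gamma)$, subject to the relations that adjacent vertices commute. Injective homomorphisms between these groups were studied systematically by S.~Kim and T.~Koberda \cite{KK}. Their classification up to measure equivalence was begun by C.~Horbez and J.~Huang \cite{HH} and continued for graph products in \cite{EH}. The behaviour of measurable embeddings under graph products was considered in \cite{Demir}. Recently, A.~Abgrall, A.~Gurieva and C.~Horbez \cite{AGH} took up the problem of deciding when $A_\Gamma\me A_\Lambda$, and compared it with the algebraic embedding problem in the square-free case.

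An induced square in $\Lambda$ gives a subgroup $F_2\times F_2$ of $A_\Lambda$. Hence the basic targets outside the square-free setting are the direct products $F_2^k$. Algebraically, they contain very few right-angled Artin groups. The group $\Z^2\ast\Z$ is not a subgroup of any $F_2^k$, and this only leaves direct products of free groups. The same restriction holds for stable quasi-isometric embeddings \cite[Theorem D]{BBP}.

\medskip

\noindent{\bf Problem I.} For every $k$, determine the right-angled Artin groups which measurably embed into $F_2^k$.

\medskip

The groups $F_2^k$ belong to a larger family. For a graph $\Delta$ let $\Delta[2]$ be the graph on $V(\Delta)\times\{1,2\}$ in which $(v,i)$ and $(w,j)$ are adjacent if and only if $v$ and $w$ are adjacent. Then $F_\Delta=A_{\Delta[2]}$ is the graph product over $\Delta$ with vertex groups $F_2$. For the complete graph $K_k$ we obtain $F_{K_k}=F_2^k$. Nonabelian free vertex groups of other ranks give groups which contain $F_\Delta$ and are contained in it, so nothing is lost by fixing the rank.

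\medskip

\noindent{\bf Problem II.} Determine the right-angled Artin groups which measurably embed into $F_\Delta$, and those into which $F_\Delta$ measurably embeds.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Goal of this paper}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We solve Problems I and II without any restriction on the dimension or on the defining graphs. The solution consists of a construction and an obstruction, both of which are governed by the same combinatorial notion.

All graphs $\Gamma,\Delta,\Lambda$ are finite, simple and nonempty. In particular, no vertex is adjacent to itself. We write $\Gamma\to\Lambda$ if there is a graph homomorphism, that is, a map of vertices which preserves adjacency. Let $\lk(v)$ be the set of neighbours of a vertex $v$, and let $\st(v)=\lk(v)\cup\{v\}$. For $C\subseteq V(\Gamma)$ set $N(C)=\bigcup_{u\in C}\st(u)$. Two subsets $C$ and $C'$ \textit{touch} if $C'\cap N(C)\neq\emptyset$. This relation is symmetric.

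\begin{defi}\label{def:cover}
A $\Lambda$-cover of $\Gamma$ is a finite family $(C_i,a_i)_{i\in I}$ of subsets $C_i\subseteq V(\Gamma)$ and vertices $a_i\in V(\Lambda)$ with the following properties.
\begin{enumerate}
\item[(C1)] If $i\neq j$ and $C_i$ touches $C_j$, then $a_i$ and $a_j$ are adjacent.
\item[(C2)] Every $v\in V(\Gamma)$ lies in some $C_i$, and $\bigcap_{i:\,v\in C_i}N(C_i)=\st(v)$.
\end{enumerate}
\end{defi}

A homomorphism $\Gamma\to\Lambda$ gives a $\Lambda$-cover by singletons. If $\Lambda\to\Lambda'$, then every $\Lambda$-cover gives a $\Lambda'$-cover.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Covers and commuting nonamenable subgroups}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A \textit{$\Lambda$-system} in a countable group $H$ is a family of nonamenable subgroups $H_a$, $a\in V(\Lambda)$, such that $H_a$ and $H_b$ commute elementwise whenever $a$ and $b$ are adjacent. Nothing is assumed about the other pairs.

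\medskip

\noindent{\bf Theorem A.} (Theorem \ref{thm:construct}) \textit{If $\Gamma$ has a $\Lambda$-cover and $H$ contains a $\Lambda$-system, then $A_\Gamma\me H$.}

\medskip

For the proof we label the edges of the Cayley graph of $A_\Gamma$ by random elements of $H$. If $\Gamma$ has no edges, then this is a random walk indexed by a tree, and the argument is the transience criterion of I.~Benjamini and Y.~Peres \cite{BP}. The use of a proper colouring to distribute walls over several trees goes back to \cite{DJ}. Covers require an additional step, because commuting generators in the same set $C_i$ have to share one subgroup $H_{a_i}$. We let them move along a common random path, with heavy-tailed step lengths.

Conversely, covers give an obstruction for arbitrary right-angled Artin targets.

\medskip

\noindent{\bf Theorem B.} (Theorem \ref{thm:obstruct}) \textit{If $A_\Gamma\me A_\Lambda$, then $\Gamma$ has a $\Lambda$-cover.}

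\medskip

The proof starts from the boundary argument of \cite{Adams}, which was adapted to right-angled Artin groups in \cite{HH}. The sets $C_i$ consist of generators which preserve the same ends of certain trees. Condition (C2) follows from Poincar\'e recurrence and the nonamenability of $F_2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Graph products of free groups as targets and as sources}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The \textit{square graph} $\Lambda^\sq$, which may be empty, has as vertices the pairs $\{a,b\}$ of distinct nonadjacent vertices of $\Lambda$. Two such pairs are adjacent if they are the diagonals of an induced square, compare \cite{BFS}. The free groups $\langle a,b\rangle$ form a $\Lambda^\sq$-system in $A_\Lambda$. Theorems A and B hence lead to the following answer to Problem I and to the first half of Problem II.

\medskip

\noindent{\bf Theorem C.} (Theorem \ref{thm:target} and Corollary \ref{cor:product}) \textit{If $\Lambda\to\Lambda^\sq$, then $A_\Gamma\me A_\Lambda$ if and only if $\Gamma$ has a $\Lambda$-cover. In particular, $A_\Gamma\me F_\Delta$ if and only if $\Gamma$ has a $\Delta$-cover.}

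\textit{Explicitly, $A_\Gamma\me F_2^k$ if and only if $V(\Gamma)$ is a union of subsets $V_1,\dots,V_k$ with the following property. For all vertices $v$ and $z\notin\st(v)$ there exists $a$ such that $v\in V_a$ and $z$ neither belongs to, nor has a neighbour in, the connected component of $v$ in $V_a$.}

\medskip

The second half of Problem II is answered by the next result, in which $\Lambda$ is arbitrary.

\medskip

\noindent{\bf Theorem D.} (Theorem \ref{thm:source}) \textit{One has $F_\Gamma\me A_\Lambda$ if and only if $\Gamma\to\Lambda^\sq$. In particular, $F_\Gamma\me F_\Delta$ if and only if $\Gamma\to\Delta$.}

\medskip

In Section \ref{sec:examples} we compare the condition in Theorem C with the chromatic number. We also apply a simpler version of the random labelling to groups acting on cube complexes.

\medskip

\noindent{\bf Theorem E.} (Corollary \ref{cor:3mfd}) \textit{The fundamental group of a complete hyperbolic $3$-manifold of finite volume measurably embeds into every direct product of two nonamenable countable groups.}

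%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Embeddings from random labellings}\label{sec:construct}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we prove Theorem A. We first translate measurable embeddings into cocycles with finite kernel. We then associate a cocycle to a cover and bound the expected size of its kernel.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The setting}\label{sec:setting}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $G$ and $H$ be countable groups, and let $G$ act by measure preserving transformations on a standard probability space $X$. All sets and maps are measurable, and we ignore null sets. A cocycle is a map $c:G\times X\to H$ with
\[
  c(gg',x)=c(g,g'x)\,c(g',x).
\]
It has \textit{finite kernel} if $\{g\in G\,|\,c(g,x)=1\}$ is finite for almost all $x$. In this case all fibres of $c(\cdot,x)$ are finite, because $c(g,x)=c(g',x)$ implies $c(g'g^{-1},gx)=1$. The following reformulation is standard.

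\begin{lem}\label{lem:cocycle}
One has $G\me H$ if and only if there exists a cocycle $c:G\times X\to H$ with finite kernel for some probability measure preserving action of $G$.
\end{lem}
\begin{proof}
Let $(\Sigma,m)$ be a measure space which realizes $G\me H$, and let $X$ and $Y$ be fundamental domains for $H$ and $G$, respectively. Define $c(g,x)$ by the condition $c(g,x)gx\in X$. Then $x\mapsto c(g,x)gx$ defines a measure preserving action on $X$ for which $c$ is a cocycle. We have $c(g,x)=1$ if and only if $gx\in X$. The kernel is finite because
\[
  \int_Y|\{g\in G\,|\,gy\in X\}|\,dm(y)=m(X)<\infty.
\]
Conversely, let $c$ have finite kernel. Replacing $X$ by $X\times[0,1]^G$ we may assume that the action is free. Let $G$ act on $X\times H$ by $g(x,h)=(gx,c(g,x)h)$ and let $H$ act by right translation. Then $X\times\{1\}$ is a fundamental domain for $H$. Every $G$-orbit meets each set $X\times\{h\}$ in finitely many points. An enumeration of $H$ and a Borel linear order on $X$ therefore select one point in each $G$-orbit.
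\end{proof}

The relation $\me$ is transitive. Indeed, if $c:G\times X\to H$ and $c':H\times X'\to H'$ have finite kernel, then so does $c'(c(g,x),x')$, for the action $g(x,x')=(gx,c(g,x)x')$.

We construct cocycles from random maps, as in \cite{Monod}. A \textit{difference function} is a map $D:G\times G\to H$ with $D(p,q)D(q,r)=D(p,r)$ for all $p,q,r\in G$. The group $G$ acts on the space of difference functions by $(gD)(p,q)=D(g^{-1}p,g^{-1}q)$, and $c(g,D)=D(g^{-1},1)$ is a cocycle. Lemma \ref{lem:cocycle} and the Borel--Cantelli lemma give the following criterion.

\begin{cor}\label{cor:random}
Assume that there exists a random difference function $D$ with $G$-invariant law such that $\sum_{g\in G}\PP(D(1,g)=1)<\infty$. Then $G\me H$.
\end{cor}

For $S\subseteq V(\Gamma)$ let $A_S$ be the subgroup of $A_\Gamma$ generated by $S$. Deleting the generators outside $S$ defines a retraction $A_\Gamma\to A_S$. It shows that $A_S$ is the right-angled Artin group of the induced subgraph on $S$. A word is \textit{reduced} if it has minimal length among all words representing the same element. Subwords of reduced words are reduced, and the retraction shows that
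\begin{equation}\label{eq:convex}
  \mbox{a reduced word for an element of $A_S$ only involves generators in $S$.}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Two probability estimates}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The first estimate is the only point of the construction at which nonamenability is used.

\begin{lem}\label{lem:kesten}
Let $(H_a)$ be a $\Lambda$-system in $H$ and let $\theta>0$. There are symmetric probability measures $\mu_a$ on $H_a$ with the following property. If $Y_1,\dots,Y_L$ are independent and each has one of the laws $\mu_a$, then $\PP(Y_1\cdots Y_L=1)\le\theta^L$.
\end{lem}
\begin{proof}
Let $\lambda$ be the left regular representation of $H$. By Kesten's theorem \cite{Kesten} there is a symmetric probability measure $\mu_a$ on $H_a$ with $\|\lambda(\mu_a)\|<1$. Passing to a convolution power we obtain $\|\lambda(\mu_a)\|\le\theta$. If $Y_t$ has the law $\mu_{a_t}$, then the probability in question equals $\langle\lambda(\mu_{a_1})\cdots\lambda(\mu_{a_L})\delta_1,\delta_1\rangle$.
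\end{proof}

\begin{lem}\label{lem:heavy}
For every integer $r\ge1$ there is a probability measure $\nu$ on $\Z$ such that
\[
  \EE\big(2^{-|\pm\xi_1\pm\dots\pm\xi_n|}\big)\le(8rn^2)^{-r}
\]
for all $n\ge1$, all independent $\xi_1,\dots,\xi_n$ with law $\nu$, and every choice of signs.
\end{lem}
\begin{proof}
Set $M=3\,(2r)!\,(8r)^r$. Choose $U_t$ uniformly in $(0,1]$, and then choose $\xi_t$ uniformly in $\{1,\dots,\lceil MU_t^{-2r}\rceil\}$. Condition on $U_1,\dots,U_n$ and on all $\xi_t$ except one for which $U_t$ is minimal. For every $m\in\Z$ this gives
\[
  \PP(\pm\xi_1\pm\dots\pm\xi_n=m)\le\frac{\EE(\min_tU_t^{2r})}{M}
  =\frac{(2r)!\,n!}{M\,(n+2r)!}\le\frac{(2r)!}{Mn^{2r}}.
\]
The claim follows from $\sum_{m\in\Z}2^{-|m|}=3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The random labelling associated to a cover}\label{sec:labelling}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
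Fix a $\Lambda$-cover $(C_i,a_i)_{i\in I}$ of $\Gamma$ and a $\Lambda$-system $(H_a)$ in $H$. Choose $\mu_a$ as in Lemma \ref{lem:kesten} for $\theta=1/2$, and choose $\nu$ as in Lemma \ref{lem:heavy} for $r=|V(\Gamma)|$.

The edge from $p$ to $pv$ in the Cayley graph of $A_\Gamma$ has \textit{type} $v$, and its \textit{wall} is the pair $(v,pA_{\lk(v)})$. Opposite edges of a commutator square have the same wall. For every $i\in I$ and every wall $w$ with type in $C_i$ choose an integer $\xi_{i,w}$ with law $\nu$, all independently.

A \textit{sheet} is a pair $\sigma=(i,gA_{N(C_i)})$ with $i\in I$ and $g\in A_\Gamma$. Define a height function $h_\sigma:gA_{N(C_i)}\to\Z$ by requiring that it vanishes at a chosen base point and that
\[
  h_\sigma(pv)-h_\sigma(p)=
  \begin{cases}
    \xi_{i,(v,pA_{\lk(v)})}&\mbox{if $v\in C_i$,}\\
    0&\mbox{if $v\in N(C_i)\setminus C_i$.}
  \end{cases}
\]
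This is well defined since the increments around any commutator square add up to zero. Next choose elements $Y_{\sigma,m}\in H_{a_i}$ with law $\mu_{a_i}$, for all sheets $\sigma$ and all $m\in\Z$, independently of each other and of the $\xi_{i,w}$. For $m\le m'$ set
\[
  Y_\sigma[m,m']=Y_{\sigma,m}Y_{\sigma,m+1}\cdots Y_{\sigma,m'-1},\qquad
  Y_\sigma[m',m]=Y_\sigma[m,m']^{-1}.
\]
Then
\begin{equation}\label{eq:telescope}
  Y_\sigma[m,m']\,Y_\sigma[m',m'']=Y_\sigma[m,m'']\qquad\mbox{for all $m,m',m''\in\Z$.}
\end{equation}
For $p\in A_\Gamma$ and $q=pv^{\pm1}$ define
\begin{equation}\label{eq:D-edge}
  D(p,q)=\prod_{i:\,v\in C_i}Y_{\sigma_i}[h_{\sigma_i}(p),h_{\sigma_i}(q)],\qquad\mbox{where $\sigma_i=(i,pA_{N(C_i)})$.}
\end{equation}
The factors commute by (C1), and hence $D(q,p)=D(p,q)^{-1}$.

\begin{lem}\label{lem:D}
Formula \eqref{eq:D-edge} extends uniquely to a difference function on $A_\Gamma$, and the law of this function is invariant under $A_\Gamma$.
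\end{lem}
\begin{proof}
We have to check that the product of the labels around a commutator square with types $v,v'$ is trivial. The sets $C_i$ which contain $v$ or $v'$ touch each other. By (C1) we may therefore treat each such index $i$ separately. The square lies in a single coset of $A_{N(C_i)}$, and the height is constant along the edges with type outside $C_i$. Hence the factors with index $i$ cancel by \eqref{eq:telescope}.

Given the $\xi_{i,w}$, a change of base points shifts each sequence $(Y_{\sigma,m})_{m\in\Z}$. Thus the law of $D$ does not depend on the base points. Left translation permutes walls and sheets and preserves types and indices, so the law is invariant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The size of the kernel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Fix a reduced word $g=s_1\cdots s_n$ and set $p_t=s_1\cdots s_t$. The letter $s_t=v^{\pm1}$ has type $v$. For a sheet $\sigma=(i,pA_{N(C_i)})$ let $J_\sigma$ be the set of positions $t$ such that the type of $s_t$ lies in $C_i$ and $p_t\in pA_{N(C_i)}$. We only consider sheets with $J_\sigma\neq\emptyset$. By \eqref{eq:convex} we have the following description.
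\begin{equation}\label{eq:block}
\begin{minipage}{0.85\textwidth}
Two positions with types in $C_i$ belong to the same sheet of index $i$ if and only if all letters between them have types in $N(C_i)$.
\end{minipage}
\end{equation}

\begin{lem}\label{lem:sheets}
One has $\PP(D(1,g)=1)\le\prod_\sigma(8r|J_\sigma|^2)^{-r}$.
\end{lem}
\begin{proof}
Write $D(1,g)=D(p_0,p_1)\cdots D(p_{n-1},p_n)$ and expand each term by \eqref{eq:D-edge}. Let $\sigma\neq\tau$ be sheets of indices $i$ and $j$, and assume that the intervals spanned by $J_\sigma$ and $J_\tau$ intersect. Up to symmetry, some $t\in J_\tau$ lies in the interval spanned by $J_\sigma$. By \eqref{eq:block} we have $i\neq j$, and the type of $s_t$ lies in $C_j\cap N(C_i)$. Hence the factors belonging to $\sigma$ and $\tau$ commute by (C1).

We can therefore collect the factors of each sheet, ordering the sheets by their first positions. By \eqref{eq:telescope} the factors of $\sigma$ multiply to $Y_\sigma[m_\sigma,m_\sigma+d_\sigma]$ for some $m_\sigma\in\Z$, where
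\[
  d_\sigma=\sum_{t\in J_\sigma}\pm\xi_{i,w_t}
\]
and $w_t$ is the wall of the $t$-th edge. Conditionally on all $\xi_{i,w}$, the element $D(1,g)$ is thus a product of $\sum_\sigma|d_\sigma|$ independent factors $Y_{\sigma,m}^{\pm1}$. Lemma \ref{lem:kesten} gives
\[
  \PP(D(1,g)=1)\le\EE\Big(\prod_\sigma2^{-|d_\sigma|}\Big).
\]
The walls $w_1,\dots,w_n$ are distinct. Otherwise \eqref{eq:convex} would produce a subword $v^{-1}uv$ with $u\in A_{\lk(v)}$, which is not reduced. Hence the $d_\sigma$ are independent, and each is a signed sum of $|J_\sigma|$ independent variables with law $\nu$. Now apply Lemma \ref{lem:heavy}.
\end{proof}

Call two positions of type $v$ equivalent if all letters between them have types in $\st(v)$. The equivalence classes are the \textit{syllables} of type $v$. As the word is reduced, all letters of a syllable have the same sign. If the intervals spanned by two distinct syllables intersect, then their types are adjacent. Collecting letters as above we obtain
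\begin{equation}\label{eq:syllables}
  g=v_1^{\pm n_1}\cdots v_l^{\pm n_l},
\end{equation}
where $v_1,\dots,v_l$ are the types and $n_1,\dots,n_l\ge1$ are the sizes of the syllables. Condition (C2) allows us to pass from sheets to syllables.

\begin{lem}\label{lem:syllables}
One has $\PP(D(1,g)=1)\le\prod_{j=1}^l(8rn_j^2)^{-1}$.
\end{lem}
\begin{proof}
To each syllable of type $v$ we assign an index $i$ with $v\in C_i$. For the first syllable of type $v$ we take any such index. Every later syllable of type $v$ is separated from the preceding one by a letter of some type $z\notin\st(v)$, and by (C2) we can choose $i$ with $z\notin N(C_i)$. By \eqref{eq:block} the syllable is contained in $J_\sigma$ for a sheet $\sigma$ of index $i$, and it is the first syllable of type $v$ in $J_\sigma$.

In this way each sheet is assigned to at most one syllable of each type, and hence to at most $r$ syllables. All of them have size at most $|J_\sigma|$. The claim now follows from Lemma \ref{lem:sheets}.
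\end{proof}

\begin{thm}\label{thm:construct}
If $\Gamma$ has a $\Lambda$-cover and $H$ contains a $\Lambda$-system, then $A_\Gamma\me H$.
\end{thm}
\begin{proof}
The element $g$ is determined by the expression \eqref{eq:syllables}. Hence Lemma \ref{lem:syllables} implies that
\[
  \sum_{g\in A_\Gamma}\PP(D(1,g)=1)\le\sum_{l\ge0}\Big(2r\sum_{n\ge1}\frac1{8rn^2}\Big)^l
  =\sum_{l\ge0}\Big(\frac{\pi^2}{24}\Big)^l<\infty.
\]
The theorem follows from Lemma \ref{lem:D} and Corollary \ref{cor:random}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Covers from cocycles}\label{sec:obstruct}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We now study cocycles with values in an arbitrary right-angled Artin group $A_\Lambda$ and prove Theorem B. The results of Sections \ref{sec:trees}--\ref{sec:nonamenable} will be used a second time in Section \ref{sec:sources}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
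\subsection{The trees $T_a$}\label{sec:trees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For $S\subseteq V(\Lambda)$ write $S^c=V(\Lambda)\setminus S$, and let $R_S$ be the kernel of the retraction $A_\Lambda\to A_{S^c}$. It contains all conjugates of $A_S$.

For $a\in V(\Lambda)$ the group $A_\Lambda$ is an HNN extension of $A_{\{a\}^c}$ over $A_{\lk(a)}$ with stable letter $a$. Let $T_a$ be the Bass--Serre tree. Its sets of vertices and edges are $A_\Lambda/A_{\{a\}^c}$ and $A_\Lambda/A_{\lk(a)}$, the action has no inversions, and $a$ acts hyperbolically. If $b$ is not adjacent to $a$, which includes the case $b=a$, then $\lk(a)\subseteq\{b\}^c$. Hence there is an equivariant map
\begin{equation}\label{eq:edge-vertex}
  \{\mbox{edges of $T_a$}\}\longrightarrow\{\mbox{vertices of $T_b$}\}.
\end{equation}
We write $\cF(T_a)$ and $\cF(\partial T_a)$ for the spaces of nonempty finite sets of vertices and of ends of $T_a$, respectively.

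\begin{lem}\label{lem:elliptic}
If a subgroup $Q$ of $A_\Lambda$ preserves an element of $\cF(T_b)$ for every $b\in S$, then $Q$ is conjugate into $A_{S^c}$.
\end{lem}
\begin{proof}
For each $b\in S$ the group $Q$ fixes a vertex of $T_b$. Fix $b\in S$ and set $S'=S\setminus\{b\}$. By induction on $|S|$ we may assume that $Q\subseteq A_{(S')^c}$. We also have $Q\subseteq hA_{\{b\}^c}h^{-1}$ for some $h$. The retraction $\rho$ onto $A_{(S')^c}$ now gives $Q=\rho(Q)\subseteq\rho(h)A_{S^c}\rho(h)^{-1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Equivariant ends}\label{sec:ends}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this subsection $G$ is any countable group and $c:G\times X\to A_\Lambda$ is any cocycle over a probability measure preserving action. Let $g\in G$. A map $\varphi$ from a $g$-invariant subset of $X$ to an $A_\Lambda$-space is \textit{$g$-equivariant} if $\varphi(gx)=c(g,x)\varphi(x)$.

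Equivariant maps on countably many invariant sets can be patched together. Hence there is a largest $g$-invariant subset of $X$ which carries a $g$-equivariant map to $\cF(T_a)$. We denote its \textit{complement} by $X_{g,a}$. The next lemma is the argument of \cite{Adams} in our setting.

\begin{lem}\label{lem:ends}
There exists a $g$-equivariant map $E_{g,a}:X_{g,a}\to\cF(\partial T_a)$ with the following properties.
\begin{enumerate}
\item[(i)] Every $g$-equivariant map from a $g$-invariant subset of $X_{g,a}$ to $\cF(\partial T_a)$ is pointwise contained in $E_{g,a}$.
\item[(ii)] If $g'$ commutes with $g$, then $X_{g,a}$ is $g'$-invariant and $E_{g,a}$ is $g'$-equivariant.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\overline T_a$ be the set of vertices and ends of $T_a$. Orienting all edges towards a given point identifies $\overline T_a$ with a closed subset of the space of all orientations of $T_a$. Thus $\overline T_a$ is a compact metrizable $A_\Lambda$-space. As $\Z$ is amenable, there is a $g$-equivariant map $x\mapsto\eta_x$ from $X$ to the probability measures on $\overline T_a$, see \cite[Section 4.3]{Zimmer}.

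A nonzero finite measure on the vertices determines an element of $\cF(T_a)$, namely the set of vertices of maximal mass. Hence $\eta_x$ is concentrated on $\partial T_a$ for $x\in X_{g,a}$. Three distinct ends determine a vertex, their median. For the same reason, $\eta_x^{\otimes3}$ therefore gives measure zero to the triples of distinct ends. So $\eta_x$ is concentrated on at most two ends, and its atoms define a $g$-equivariant map $X_{g,a}\to\cF(\partial T_a)$.

Taking medians also shows that the values of any map as in (i) have at most two elements. The pointwise union of two equivariant maps is equivariant. Taking an increasing union, we hence find a $g$-equivariant map $E_{g,a}$ on $X_{g,a}$ for which $\int|E_{g,a}|$ is maximal. It satisfies (i).

If $g'$ commutes with $g$ and $\varphi$ is $g$-equivariant on $Y$, then $x\mapsto c(g',x)^{-1}\varphi(g'x)$ is $g$-equivariant on $g'^{-1}Y$. Apply this to $g'$ and to $g'^{-1}$. The definition of $X_{g,a}$ and property (i) then give (ii).
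\end{proof}

\begin{lem}\label{lem:share}
Assume that $g$ and $g'$ commute, and that $a$ and $b$ are not adjacent. Then almost every $x\in X_{g,a}\cap X_{g',b}$ lies in $X_{g',a}$ and satisfies $E_{g,a}(x)=E_{g',a}(x)$.
\end{lem}
\begin{proof}
The set $Y=(X_{g,a}\cap X_{g',b})\setminus X_{g',a}$ is $g'$-invariant. It carries a $g'$-equivariant map $\varphi$ to $\cF(T_a)$, and $E_{g,a}$ is $g'$-equivariant as well. The first edges of the rays from the vertices in $\varphi(x)$ to the ends in $E_{g,a}(x)$ form a nonempty finite set. By \eqref{eq:edge-vertex} we obtain a $g'$-equivariant map $Y\to\cF(T_b)$. As $Y\subseteq X_{g',b}$, the set $Y$ is null. The equality $E_{g,a}=E_{g',a}$ on $X_{g,a}\cap X_{g',a}$ follows from both parts of Lemma \ref{lem:ends}.
\end{proof}

The \textit{join factors} of a set $S\subseteq V(\Lambda)$ are the vertex sets of the connected components of the complement of the graph induced on $S$. Vertices in different join factors are adjacent.

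Let $(g_v)_{v\in V(\Gamma)}$ be elements of $G$ such that $g_v$ and $g_w$ commute for adjacent $v,w$. Choose a set $U\subseteq X$ of positive measure on which all the sets
\begin{equation}\label{eq:Sv}
  S_v=\{a\in V(\Lambda)\,|\,x\in X_{g_v,a}\},\qquad v\in V(\Gamma),
\end{equation}
are independent of $x$. Let $\cP$ be the set of pairs $(C,B)$ where $B\subseteq V(\Lambda)$ and $C$ is a connected component of the subgraph of $\Gamma$ induced on
\[
  \{v\in V(\Gamma)\,|\,\mbox{$B$ is a join factor of $S_v$}\}.
\]

\begin{prop}\label{prop:P}
The set $\cP$ has the following properties.
\begin{enumerate}
\item[(i)] If $(C,B)\in\cP$, then $E_{g_v,a}=E_{g_w,a}$ on $U$ for all $v,w\in C$ and $a\in B$.
\item[(ii)] If $(C,B)$ and $(C',B')$ are distinct elements of $\cP$ and $C$ touches $C'$, then every vertex in $B$ is adjacent to every vertex in $B'$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) follows from Lemma \ref{lem:share} since $C$ is connected. For part (ii) choose $v\in C$ and $w\in C'\cap\st(v)$. Assume that $a\in B$ is not adjacent to some element of $B'$. By Lemma \ref{lem:share} we have $a\in S_w$, and hence $a\in B'$. The same argument now applies to every element of $B$ which is not adjacent to $a$. As $B$ is a join factor, iteration gives $B\subseteq B'$. By symmetry $B=B'$. Then $C$ and $C'$ are touching components of the same induced subgraph, so $C=C'$, a contradiction.
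\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Cocycles of free groups}\label{sec:nonamenable}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A cocycle of $F_2$ with finite kernel cannot preserve ends in all the relevant trees. More precisely, we have the following statement.

\begin{lem}\label{lem:free}
Let $\beta:F_2\times W\to A_\Lambda$ be a cocycle over a probability measure preserving action, and let $S\subseteq V(\Lambda)$. Assume that $\beta$ takes values in $R_S$, and that for every $a\in S$ there is an $F_2$-equivariant map $E_a:W\to\cF(\partial T_a)$. Then $\beta$ does not have finite kernel.
\end{lem}
\begin{proof}
Fix a vertex $o_a$ of $T_a$. Let $m_{n,a}(x)$ be the uniform measure on the first $n$ vertices of the ray from $o_a$ to an end $e$, averaged over $e\in E_a(x)$. Moving $o_a$ by a distance $d$ changes this measure by at most $2d/n$ in the $\ell^1$-norm. By Lemma \ref{lem:elliptic} the group $R_S$ acts freely on the product of the vertex sets of the trees $T_a$, $a\in S$. Hence there is an $R_S$-equivariant map from this product to $R_S$. Let $m_n(x)$ be the image of $\bigotimes_{a\in S}m_{n,a}(x)$ under this map. For all $s\in F_2$ and almost all $x$ we get
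\begin{equation}\label{eq:reiter}
  \|\beta(s,x)m_n(x)-m_n(sx)\|_1\longrightarrow0\qquad\mbox{as $n\to\infty$.}
\end{equation}

Assume that $\beta$ has finite kernel. Then the map $\iota_x:F_2\to A_\Lambda$ given by $\iota_x(\gamma)=\beta(\gamma^{-1},x)^{-1}$ has finite fibres, and it satisfies $\iota_{sx}(s\gamma)=\beta(s,x)\iota_x(\gamma)$. For $h\in A_\Lambda$ let $u(x,h)$ be the uniform measure on the finite set of those $\gamma$ for which $\iota_x(\gamma)$ is closest to $h$ in the left invariant word metric. We have $u(sx,\beta(s,x)h)=s\,u(x,h)$. By \eqref{eq:reiter} and dominated convergence, the probability measures
\[
  q_n=\int_W\sum_hm_n(x)(h)\,u(x,h)\,dx
\]
on $F_2$ satisfy $\|sq_n-q_n\|_1\to0$ for all $s\in F_2$. This contradicts the nonamenability of $F_2$.
\end{proof}

We apply Lemma \ref{lem:free} to cocycles of the following kind. Let $c:G\times X\to A_\Lambda$ have finite kernel, let $g_1,g_2\in G$ freely generate a free group, and let $W\subseteq X$ have positive measure. The first return maps $x\mapsto g_j^{n_j(x)}x$ are measure preserving automorphisms of $W$. They define an action of $F_2=\langle s_1,s_2\rangle$ on $W$ and a cocycle $\alpha:F_2\times W\to G$ with $\alpha(s_j,x)=g_j^{n_j(x)}$. As $n_j\ge1$, we have $\alpha(\gamma,x)\neq1$ for $\gamma\neq1$, and hence $\alpha(\cdot,x)$ is injective. Therefore
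\[
  \beta(\gamma,x)=c(\alpha(\gamma,x),x)
\]
has finite kernel. We call $\beta$ the \textit{return cocycle} of $g_1,g_2$ on $W$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The cover associated to an embedding}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Proposition \ref{prop:P} provides a family which satisfies (C1). For a cocycle with finite kernel it also satisfies (C2).

\begin{thm}\label{thm:obstruct}
If $A_\Gamma\me A_\Lambda$, then $\Gamma$ has a $\Lambda$-cover.
\end{thm}
\begin{proof}
Let $c:A_\Gamma\times X\to A_\Lambda$ have finite kernel. Form $U$, $S_v$ and $\cP$ for the elements $g_v=v$. For each $(C,B)\in\cP$ label $C$ by some vertex in $B$. The resulting family satisfies (C1) by Proposition \ref{prop:P}(ii).

Fix $v\in V(\Gamma)$. For every $b\notin S_v$ there is a $v$-equivariant map to $\cF(T_b)$ whose domain contains $U$. Choose $U'\subseteq U$ of positive measure on which all these maps are constant. By Lemma \ref{lem:elliptic} the common stabilizer of their values is conjugate into $A_{S_v}$. Hence
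\begin{equation}\label{eq:inR}
  c(v^m,x)\in R_{S_v}\qquad\mbox{whenever $x,v^mx\in U'$.}
\end{equation}
If $S_v$ were empty, then Poincar\'e recurrence and \eqref{eq:inR} would make the kernel of $c$ infinite. So $v\in C$ for some $(C,B)\in\cP$.

Assume now that there is a vertex $z\notin\st(v)$ which lies in $N(C)$ for all $(C,B)\in\cP$ with $v\in C$. By recurrence we find $n\ge1$, $h\in A_\Lambda$ and a set $W\subseteq U'$ of positive measure such that
\[
  z^nW\subseteq U'\qquad\mbox{and}\qquad c(z^n,x)=h\quad\mbox{for all $x\in W$.}
\]
The group $\langle v,z\rangle$ is free on $v,z$, so $v$ and $v'=z^{-n}vz^n$ freely generate a free group. Let $\beta$ be their return cocycle on $W$. If $x$ and $y=v'^mx$ lie in $W$, then $z^ny=v^mz^nx$ and
\begin{equation}\label{eq:conj}
  c(v'^m,x)=h^{-1}c(v^m,z^nx)\,h.
\end{equation}
Since $R_{S_v}$ is normal, \eqref{eq:inR} and \eqref{eq:conj} show that $\beta$ takes values in $R_{S_v}$.

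Let $a\in S_v$, and choose $(C,B)\in\cP$ with $v\in C$ and $a\in B$. By assumption $z$ commutes with some $u\in C$. The map $E_{u,a}$ is $z$-equivariant by Lemma \ref{lem:ends}(ii), and it agrees with $E_{v,a}$ on $U$ by Proposition \ref{prop:P}(i). Hence $E_{v,a}(z^nx)=hE_{v,a}(x)$ for $x\in W$. For $x$ and $y$ as in \eqref{eq:conj} we obtain
\[
  E_{v,a}(y)=h^{-1}E_{v,a}(v^mz^nx)=h^{-1}c(v^m,z^nx)\,h\,E_{v,a}(x)=c(v'^m,x)E_{v,a}(x).
\]
As $E_{v,a}$ is also $v$-equivariant, its restriction to $W$ is equivariant for $\beta$. This contradicts Lemma \ref{lem:free}, and (C2) follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Graph products of free groups}\label{sec:classification}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we solve Problems I and II from Section \ref{sec:raag-intro}. Choosing one vertex from each nonadjacent pair defines a homomorphism $\Lambda^\sq\to\Lambda$. Moreover, $v\mapsto\{(v,1),(v,2)\}$ is a homomorphism $\Delta\to\Delta[2]^\sq$. Thus we have
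\begin{equation}\label{eq:cycle}
  \Delta\to\Delta[2]^\sq\to\Delta[2]\to\Delta.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Embeddings into graph products of free groups}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The construction and the obstruction match whenever the target has enough squares.

\begin{thm}\label{thm:target}
Assume that $\Lambda\to\Lambda^\sq$. Then the following are equivalent:
\begin{enumerate}
\item $A_\Gamma\me A_\Lambda$.
\item $\Gamma$ has a $\Lambda$-cover.
\item $A_\Gamma\me H$ for every countable group $H$ which contains a $\Lambda$-system.
\end{enumerate}
Moreover, for all graphs $\Gamma$ and $\Delta$ one has $A_\Gamma\me F_\Delta$ if and only if $\Gamma$ has a $\Delta$-cover.
\end{thm}
\begin{proof}
Theorem \ref{thm:obstruct} shows that (1) implies (2), and Theorem \ref{thm:construct} shows that (2) implies (3). The $\Lambda^\sq$-system of the free subgroups $\langle a,b\rangle$ of $A_\Lambda$ pulls back to a $\Lambda$-system, so (3) implies (1). The last statement is the case $\Lambda=\Delta[2]$, in view of \eqref{eq:cycle}.
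\end{proof}

\begin{cor}\label{cor:product}
One has $A_\Gamma\me F_2^k$ if and only if there are subsets $V_1,\dots,V_k$ of $V(\Gamma)$ such that the family of all connected components of the subgraphs induced on $V_1,\dots,V_k$ satisfies {\upshape(C2)}. In this case $A_\Gamma$ measurably embeds into every direct product of $k$ nonamenable countable groups.
\end{cor}
\begin{proof}
Distinct components of $V_a$ do not touch, so labelling them by $a$ gives a $K_k$-cover. Conversely, given a $K_k$-cover, let $V_a$ be the union of the sets $C_i$ with $a_i=a$. These sets do not touch each other. Hence the component of $v\in C_i$ in $V_{a_i}$ is contained in $C_i$, and (C2) is inherited. Now apply Theorems \ref{thm:target} and \ref{thm:construct}.
\end{proof}

\begin{rema}
Some hypothesis on $\Lambda$ is needed in Theorem \ref{thm:target}. The graph with two vertices and no edge has a $K_1$-cover, but $F_2$ does not measurably embed into $\Z$. For an arbitrary pair of graphs we only prove that a $\Lambda^\sq$-cover is sufficient and that a $\Lambda$-cover is necessary for $A_\Gamma\me A_\Lambda$.
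\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Embeddings of graph products of free groups}\label{sec:sources}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
If the source is $F_\Gamma$, then no hypothesis on the target is needed. To see this we replace each vertex group by a single transformation, the random walk on its generators. The following form of Kakutani's random ergodic theorem shows that this creates no new invariant functions.

\begin{lem}\label{lem:kakutani}
Let a group with finite generating set $\Sigma$ act by measure preserving transformations on a $\sigma$-finite space $Y$. Give $\Sigma^\Z$ the uniform product measure and set $t(y,\omega)=(\omega(0)y,\omega(\cdot+1))$. Then every $t$-invariant $f\in L^2(Y\times\Sigma^\Z)$ depends only on $y$ and is invariant under the group.
\end{lem}
\begin{proof}
Approximate $f$ by a function $f'$ of $y$ and $\omega(-m),\dots,\omega(m)$. Then $f'\circ t^{n}$ approximates $f$ equally well for all $n\in\Z$. For $n>m$ it only involves $y$ and the $\omega(j)$ with $j\ge0$, and for $n<-m$ it only involves $y$ and the $\omega(j)$ with $j<0$. Hence $f$ has both of these properties, and so it only depends on $y$. The invariance under $t$ now reads $f(sy)=f(y)$ for all $s\in\Sigma$.
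\end{proof}

\begin{thm}\label{thm:source}
For all graphs $\Gamma$ and $\Lambda$ one has $F_\Gamma\me A_\Lambda$ if and only if $\Gamma\to\Lambda^\sq$. In particular, $F_\Gamma\me F_\Delta$ if and only if $\Gamma\to\Delta$.
\end{thm}
\begin{proof}
The second statement follows from the first and \eqref{eq:cycle}. If $\Gamma\to\Lambda^\sq$, then $\Gamma[2]$ has a $\Lambda^\sq$-cover by singletons, and $F_\Gamma\me A_\Lambda$ by Theorem \ref{thm:construct}.

Conversely, let $c:F_\Gamma\times X\to A_\Lambda$ have finite kernel. Let $G_v\cong F_2$ be the vertex groups, with free generating sets $\Sigma_v$. Let $F_\Gamma$ act on the first factor of $\wh X=X\times\prod_v\Sigma_v^\Z$, and regard $c$ as a cocycle on $\wh X$. Let $t_v$ be the transformation of $\wh X$ which applies $\omega_v(0)$ to $x$ and shifts $\omega_v$, and set
\[
  c(t_v,(x,\omega))=c(\omega_v(0),x).
\]
If $v$ and $w$ are adjacent, then the skew product of $t_v$ on $\wh X\times A_\Lambda$ commutes with those of $t_w$ and of $G_w$. Hence the action and the cocycle extend to the graph product $G$ of the groups $G_v\ast\langle t_v\rangle$ over $\Gamma$. Form $U\subseteq\wh X$, $S_v$ and $\cP$ as in Section \ref{sec:ends} for the elements $g_v=t_v$.

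We claim that for every $v$ there is a pair $(\{v\},B_v)\in\cP$ with $|B_v|\ge2$. For $b\notin S_v$ choose a $t_v$-equivariant map $\varphi_b:\wh X\setminus\wh X_{t_v,b}\to\cF(T_b)$. The indicator function of its graph lies in $L^2(\wh X\times\cF(T_b))$, for the counting measure on $\cF(T_b)$, and it is invariant under the skew product of $t_v$. By Lemma \ref{lem:kakutani} the map $\varphi_b$ is $G_v$-equivariant. Choose $W\subseteq U$ of positive measure on which all $\varphi_b$ are constant, and let $\beta$ be the return cocycle of the two generators of $G_v$ on $W$. It has finite kernel because the restriction of $c$ to $F_\Gamma$ has finite kernel. By Lemma \ref{lem:elliptic} it takes values in $hA_{S_v}h^{-1}\subseteq R_{S_v}$ for some $h\in A_\Lambda$.

Assume that the claim fails for $v$. Let $a\in S_v$, and choose $(C,B)\in\cP$ with $v\in C$ and $a\in B$. There are two cases.
\begin{enumerate}
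\item[(a)] If $B=\{a\}$, then $a$ is central in $A_{S_v}$. Hence all values of $\beta$ preserve the two ends of the axis of $hah^{-1}$ in $T_a$.
\item[(b)] If $C\neq\{v\}$, then $C$ contains a neighbour $w$ of $v$. We have $W\subseteq\wh X_{t_w,a}$, and $E_{t_w,a}$ is $G_v$-equivariant by Lemma \ref{lem:ends}(ii).
\end{enumerate}
In both cases there is a map $W\to\cF(\partial T_a)$ which is equivariant for $\beta$. This contradicts Lemma \ref{lem:free} and proves the claim.

As $B_v$ is a join factor with at least two elements, it contains a pair $e_v$ of distinct nonadjacent vertices. If $v$ and $w$ are adjacent, then $e_v$ and $e_w$ are the diagonals of an induced square by Proposition \ref{prop:P}(ii). Hence $v\mapsto e_v$ is a homomorphism $\Gamma\to\Lambda^\sq$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples of measurable embeddings}\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
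We first use the above results to estimate the number of free factors which a right-angled Artin group requires. We then turn to other groups acting on cube complexes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The number of factors and the chromatic number}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\kappa(\Gamma)$ be the least $k$ with $A_\Gamma\me F_2^k$, and let $\chi(\Gamma)$ be the chromatic number. Since $\kappa(K_n)=1$ for all $n$, a lower bound for $\kappa$ in terms of $\chi$ needs an assumption on the stars.

\begin{prop}\label{prop:chromatic}
Assume that distinct vertices of $\Gamma$ have distinct stars. Then
\[
  \kappa(\Gamma)\le\chi(\Gamma)\le2^{\kappa(\Gamma)}-1.
\]
Each of the two inequalities is attained for every value of $\kappa(\Gamma)$.
\end{prop}
\begin{proof}
A proper colouring is a cover by singletons, which gives the first inequality. Given a $K_k$-cover, colour $v$ by the nonempty set $\{a_i\,|\,v\in C_i\}$. If adjacent vertices $v,w$ receive the same colour, then by (C1) they lie in the same sets $C_i$, and by (C2) they have the same star. This proves the second inequality.

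The graph $K_k[2]$ has distinct stars, and $\kappa=\chi=k$ by Theorem \ref{thm:source}. For the other extreme take a clique with vertices $v_S$, indexed by the nonempty sets $S\subseteq\{1,\dots,k\}$. Add pairwise nonadjacent vertices $z_1,\dots,z_k$, and join $z_j$ to $v_S$ if and only if $j\notin S$. All stars are distinct. Give the label $j$ to the sets $\{z_j\}$ and $C_j=\{v_S\,|\,j\in S\}$, which do not touch. The set $N(C_j)$ consists of all vertices except $z_j$, so (C2) holds. Hence $\kappa\le k$ while $\chi\ge2^k-1$, and both are equalities by the first part.
\end{proof}

\begin{cor}
For each fixed $k\ge3$ it is NP-complete to decide whether a graph $\Gamma$ satisfies $A_\Gamma\me F_2^k$.
\end{cor}
\begin{proof}
The subsets in Corollary \ref{cor:product} can be checked in polynomial time. By Theorem \ref{thm:source} we have $A_{\Gamma[2]}\me F_2^k$ if and only if $\Gamma$ is $k$-colourable, and this is NP-complete \cite{GJ}.
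\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Cube complexes and hyperbolic manifolds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A group is measure equivalent to its subgroups of finite index. Hence a group which virtually embeds into $A_\Gamma$ measurably embeds into every product of $\kappa(\Gamma)$ nonamenable countable groups. This applies to finitely generated Coxeter groups \cite{HW} and to cubulated hyperbolic groups \cite{Agol}. The following variant of Theorem \ref{thm:construct} needs no algebraic embedding.

\begin{prop}\label{prop:cube}
Let a countable group $G$ act with finite vertex stabilizers on a {\upshape CAT(0)} cube complex of bounded vertex degree. Assume that there is a $G$-invariant map from the hyperplanes to $V(\Lambda)$ which sends crossing hyperplanes to adjacent vertices. Then $G\me H$ for every countable group $H$ which contains a $\Lambda$-system.
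\end{prop}
\begin{proof}
Let $d\ge1$ bound the vertex degrees, and choose $\mu_a$ as in Lemma \ref{lem:kesten} for $\theta=1/(2d)$. Orient each hyperplane transversally and attach to it an independent element $Y$ with law $\mu_a$, where $a$ is the image of the hyperplane. Label the dual edges by $Y$ or $Y^{-1}$ according to their direction. As $\mu_a$ is symmetric, the law of the labelling is independent of the orientations, and so it is $G$-invariant.

The product of the labels around each square is trivial. Fix a vertex $o$ and let $D(p,q)$ be the product of the labels along any edge path from $po$ to $qo$. A geodesic edge path crosses each hyperplane at most once \cite{Sageev}. Hence
\[
  \sum_{g\in G}\PP(D(1,g)=1)\le|\mathrm{Stab}_G(o)|\sum_{n\ge0}(d\theta)^n<\infty,
\]
and Corollary \ref{cor:random} applies.
\end{proof}

\begin{cor}\label{cor:3mfd}
Every lattice in $\mathrm{Isom}(\HH^3)$ measurably embeds into every direct product of two nonamenable countable groups, and in particular into $F_2\times F_2$.
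\end{cor}
\begin{proof}
Lattices in the same locally compact group are measure equivalent, so it suffices to treat one of them. The reflections in the faces of the regular ideal octahedron generate a lattice. As all dihedral angles are right angles, it is the right-angled Coxeter group of the adjacency graph of the faces. This graph is the $1$-skeleton of a cube, and hence it is bipartite. Each hyperplane of the Davis complex has the type of a generator, and crossing hyperplanes have adjacent types. Now apply Proposition \ref{prop:cube} with $\Lambda=K_2$.
\end{proof}

\begin{thebibliography}{DKLT22}

\bibitem[AGH26]{AGH}
A.~Abgrall, A.~Gurieva, and C.~Horbez, \emph{Algebraic and measurable embeddings between square-free right-angled Artin groups}, preprint, arXiv:2609.15733 (2026).

\bibitem[Ada94]{Adams}
S.~Adams, \emph{Indecomposability of equivalence relations generated by word hyperbolic groups}, Topology \textbf{33} (1994), 785--798.

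\bibitem[Ago13]{Agol}
I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves, and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem[BBP26]{BBP}
S.~Bader, O.~Bensaid, and H.~Petyt, \emph{Quasiisometric embeddings of right-angled Artin groups into products}, preprint, arXiv:2610.37824 (2026).

\bibitem[BFS22]{BFS}
J.~Behrstock, V.~Falgas-Ravry, and T.~Susse, \emph{Square percolation and the threshold for quadratic divergence in random right-angled Coxeter groups}, Random Structures Algorithms \textbf{60} (2022), 594--630.

\bibitem[BP94]{BP}
I.~Benjamini and Y.~Peres, \emph{Markov chains indexed by trees}, Ann. Probab. \textbf{22} (1994), 219--243.

\bibitem[DKLT22]{DKLMT}
T.~Delabie, J.~Koivisto, F.~Le~Ma\^itre, and R.~Tessera, \emph{Quantitative measure equivalence between amenable groups}, Ann. H. Lebesgue \textbf{5} (2022), 1417--1487.

\bibitem[Dem22]{Demir}
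\"O.~Demir, \emph{Measurable imbeddings, free products, and graph products}, preprint, arXiv:2210.16446 (2022).

\bibitem[DJ99]{DJ}
A.~Dranishnikov and T.~Januszkiewicz, \emph{Every Coxeter group acts amenably on a compact space}, Topology Proc. \textbf{24} (1999), 135--141.

\bibitem[EH24]{EH}
A.~Escalier and C.~Horbez, \emph{Graph products and measure equivalence: classification, rigidity, and quantitative aspects}, preprint, arXiv:2401.04635 (2024).

\bibitem[GL09]{GL}
D.~Gaboriau and R.~Lyons, \emph{A measurable-group-theoretic solution to von Neumann's problem}, Invent. Math. \textbf{177} (2009), 533--540.

\bibitem[GJ79]{GJ}
M.~R. Garey and D.~S. Johnson, \emph{Computers and intractability}, W.~H.~Freeman, San Francisco, 1979.

\bibitem[HW10]{HW}
F.~Haglund and D.~T. Wise, \emph{Coxeter groups are virtually special}, Adv. Math. \textbf{224} (2010), 1890--1903.

\bibitem[HK05]{HK}
G.~Hjorth and A.~S. Kechris, \emph{Rigidity theorems for actions of product groups and countable Borel equivalence relations}, Mem. Amer. Math. Soc. \textbf{177} (2005), no.~833.

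\bibitem[HH22]{HH}
C.~Horbez and J.~Huang, \emph{Measure equivalence classification of transvection-free right-angled Artin groups}, J. \'Ec. polytech. Math. \textbf{9} (2022), 1021--1067.

\bibitem[Kes59]{Kesten}
H.~Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959), 146--156.

\bibitem[KK13]{KK}
S.~Kim and T.~Koberda, \emph{Embedability between right-angled Artin groups}, Geom. Topol. \textbf{17} (2013), 493--530.

\bibitem[Mon06]{Monod}
N.~Monod, \emph{An invitation to bounded cohomology}, International Congress of Mathematicians, Vol.~II, Eur. Math. Soc., Z\"urich, 2006, pp.~1183--1211.

\bibitem[OW80]{OW}
D.~S. Ornstein and B.~Weiss, \emph{Ergodic theory of amenable group actions. I. The Rohlin lemma}, Bull. Amer. Math. Soc. (N.S.) \textbf{2} (1980), 161--164.

\bibitem[Sag95]{Sageev}
M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

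\bibitem[Sak09]{Sako}
H.~Sako, \emph{Measure equivalence rigidity and bi-exactness of groups}, J. Funct. Anal. \textbf{257} (2009), 3167--3202.

\bibitem[Zim84]{Zimmer}
R.~J. Zimmer, \emph{Ergodic theory and semisimple groups}, Monographs in Mathematics, vol.~81, Birkh\"auser, Basel, 1984.

\end{thebibliography}
\end{document}
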